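\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}
\title{Trace definability and dividing lines: direct proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give direct proofs of Walsberg's characterizations of dividing lines and ranks by trace definability. They use compactness, the pigeonhole principle, Ramsey's theorem, and textbook properties of the notions being characterized.
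\end{abstract}

\section*{Introduction}
The order property asks for a sequence whose initial segments are cut out by instances of one formula. For a long enough sequence we may allow arbitrary definable sets, since infinitely many of them will come from the same formula. Walsberg~\cite{W} showed that many dividing lines have formula-free descriptions of this kind. Our aim is to prove his main theorem, Theorem~C below, directly from the definitions. We also reprove his other three theorems, and we keep his lettering.

\medskip
A {\bf trace definition} of a structure $\X$ in a structure $\mathscr M$ is a map $X\to M^n$ under which each definable subset of each $X^k$ is the preimage of a definable subset of $M^{nk}$. It is a {\bf trace embedding} if $n=1$. A theory {\bf trace defines} $\X$ if $\X$ has a trace definition in one of its models, and is {\bf trace maximal} if this holds for all $\X$. Two structures are {\bf trace equivalent} if the theory of each trace defines the other.

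\begin{thmA}
Instability of $T$ is equivalent to trace defining $(\Q;<)$, and to trace defining some infinite linear order. The independence property is equivalent to trace defining the random graph, and to trace defining the generic binary relation.
\end{thmA}

\begin{thmB}
$T$ is trace maximal exactly when some model has an infinite set $A$ of $n$-tuples such that all subsets of all powers of $A$ are traces of definable sets. This holds for every pseudo real closed field that is neither real closed nor separably closed, and so for every pseudofinite field.
\end{thmB}

A structure is {\bf $k$-ary} if each formula is equivalent to a boolean combination of equalities and formulas in at most $k$ variables; {\bf unary} means $1$-ary. A family of sets is a {\bf tree} if any two members are nested or disjoint. A tree is well-founded of height $\le\omega$ if each nonempty member lies in only finitely many others. We need four kinds of structures with only unary relations:
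\begin{itemize}
\item $\mathscr C$ is $2^\omega$ with its clopen subsets;
\item $\X_\alpha$ is the ordinal $\omega^\alpha$ with the sets $[0,\xi]$, for $\xi<\omega^\alpha$;
\item $\mathscr B^\eta_\kappa$ is the set of maps $u\colon\kappa\to\eta$ with the sets $\{u:u(i)=j\}$;
\item $\mathscr I_\times$ is a product $I_1\times\dots\times I_d$ of linear orders with all products of intervals.
\end{itemize}
A {\bf $d$-order} is a set carrying $d$ linear orders.

\begin{thmC}
Let $T$ be a complete theory, $\alpha$ a countable ordinal, $\kappa\ge1$ a cardinal, and $d,k\ge1$.
\begin{enumerate}
\item $T$ has $\mathrm{IP}$ iff it trace defines all unary structures.
\item $T$ is not totally transcendental iff it trace defines all unary structures in countable languages iff it trace defines $\mathscr C$.
\item $T$ is unstable iff it trace defines $(X;\mathcal G)$ for all chains $\mathcal G$ of subsets of a set $X$ iff it does so for all trees $\mathcal G$.
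\item $T$ is not superstable iff it trace defines $(X;\mathcal G)$ for all well-founded trees $\mathcal G$ of height $\le\omega$.
\item $T$ has Morley rank $\ge\alpha$ iff $\X_\alpha$ trace embeds into a model. Also, $T$ trace defines $\X_\alpha$ iff some power of a model has Morley rank $\ge\alpha$.
\item $T$ has dp-rank $\ge\kappa$ iff $\mathscr B^\eta_\kappa$ trace embeds into a model for all $\eta$.
\item $T$ is not strongly dependent iff it trace defines $\mathscr B^\eta_\omega$ for all $\eta$.
\item $T$ has op-dimension $\ge d$ iff $\mathscr I_\times$ trace embeds into a model for all $I_1,\dots,I_d$. These conditions hold if the generic $d$-order trace embeds into a model, and the converse holds when $T$ is $\mathrm{NIP}$.
\item $T$ has $k$-$\mathrm{IP}$ iff it trace defines the generic $(k+1)$-hypergraph iff it trace defines the generic $(k+1)$-ary relation iff it trace defines all $k$-ary structures.
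\end{enumerate}
\end{thmC}

In \cite{W} the last implication of (8) is stated for arbitrary $T$. In that generality it is false, as the random graph shows (Section~\ref{s:generic}), and the proof there quotes a result that assumes NIP. The rest of Theorem~C is exactly as in \cite{W}.

\medskip
Items (1), (3), (6), (7), (9), and the first equivalence of (8) are compactness in one direction and pigeonhole in the other. Items (2), (4), (5) come from splitting a set into disjoint pieces and iterating. The generic $d$-order is handled by counting alternations. This replaces the following inputs to the original proof:
\begin{itemize}
\item Heindorf's embedding theorem for boolean algebras, in (3);
\item Shelah's tree of definable sets in an unsuperstable theory, in (4);
\item the Mazurkiewicz--Sierpi\'nski classification, in (5);
\item the Erd\H{o}s--Rado theorem, the Ramsey property of $d$-orders, and the collapse theorem of Guingona, Hill, and Scow, in (8);
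\item Simon's reduction of $k$-IP to single variables, in (9).
\end{itemize}
We also do without the transfer of trace definability along maps of Stone spaces. The last theorem sorts countable unary theories by their Morley rank.

\begin{thmD}
Let $\X$ be an infinite unary structure in a countable language, of Morley rank $\rho$.
\begin{enumerate}
\item If $\rho=\infty$ then $\X$ is trace equivalent to $\mathscr C$, and $T$ trace defines $\X$ iff $T$ is not totally transcendental.
\item Otherwise $\omega^\lambda\le\rho<\omega^{\lambda+1}$ for a countable $\lambda$. Then $\X$ is trace equivalent to $\X_{\omega^\lambda}$, and $T$ trace defines $\X$ iff some definable set in a model of $T$ has Morley rank $\ge\omega^\lambda$.
\end{enumerate}
The $\X_{\omega^\lambda}$ for $\lambda<\omega_1$, followed by $\mathscr C$, form a strictly increasing chain of type $\omega_1+1$ under trace definability.
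\end{thmD}

The bound $\omega^\lambda$ in (2) is misprinted as $\lambda$ in \cite{W}.

\subsection*{Acknowledgments}
The four theorems are Walsberg's, and he credits the characterization by $\mathscr C$ to Hanson. The lemmas of Section~\ref{s:basic}, the proof of Theorem~A, the pigeonhole step, the counting direction of C(4), and the proofs of C(6), C(7), and the criterion in Theorem~B follow \cite{W} in substance. Trees of formulas in unsuperstable theories are due to Shelah~\cite{Sh}, and are usually obtained from forking, as in \cite{LS}. Hypergraphs were linked to $k$-IP in \cite{CPT}.

The closest work to Section~\ref{s:generic} is that of Guingona, Hill, and Scow~\cite[Thm.~3.4]{GHS}, who also give the random graph example. Guingona and Parnes~\cite{GP} identify op-dimension with linear order rank in NIP theories, and Simon~\cite{Si2} constructs independent $\bigvee$-definable orders from it. Lemma~\ref{l:count} adapts the induction of \cite{MS}. The field argument is Duret's~\cite{D}, combined with the use of products as in \cite{H,W}.

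\section*{Conventions and background}
Definable sets may use parameters, and formulas do not unless we say so. We work in a monster model $\M\models T$, large compared to the structures under discussion. We assume that $\M$ is infinite. Otherwise both sides of each equivalence above fail, except in C(5) with $\alpha=0$, where both hold.

A map $f\colon X\to\M^n$ {\bf traces} $R\subseteq X^k$ {\bf via} $\varphi$ if there is a tuple $b$ with
\[
(u_1,\dots,u_k)\in R\iff\M\models\varphi(f(u_1),\dots,f(u_k);b).
\]
In this notation the usual definitions read as follows.
\begin{itemize}
\item $T$ is unstable if some $f\colon\omega\to\M^n$ traces all sets $[0,j)$ via one formula.
\item $T$ has $k$-IP if there are $n,\varphi$ such that, for every $m<\omega$, some $f\colon m\to\M^n$ traces all subsets of $m^k$ via $\varphi$. (One usually has $k$ maps, one per argument; concatenate them.) IP is $1$-IP.
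\item An ict-pattern of depth $\kappa$ in $\M^n$ is a map ${}^\kappa\omega\to\M^n$ tracing each $\{u:u(i)=j\}$ via a formula $\varphi_i$ independent of $j$. Having dp-rank $\ge\kappa$ means having one with $n=1$. Strong dependence means having none of depth $\omega$ for any $n$; equivalently, for $n=1$ \cite[Obs.~1.7]{Sh2}.
\item $T$ has op-dimension $\ge d$ if it has an IRD-pattern of depth $d$ \cite{GH}. This is a map from $d$-tuples of natural numbers to $\M$ tracing each $\{u:u_i<j\}$ via a formula $\varphi_i$ independent of $j$.
\item $T$ is superstable if for all large $\lambda$ we have $|S_n(A)|\le\lambda$ for all $n$ and $|A|\le\lambda$.
\item $T$ is totally transcendental if no $\M^n$ has nonempty definable subsets $(Y_\sigma)_{\sigma\in2^{<\omega}}$ such that $Y_{\sigma0},Y_{\sigma1}$ are disjoint subsets of $Y_\sigma$.
\end{itemize}
Generic structures are Fra\"iss\'e limits in finite relational languages. They eliminate quantifiers and embed every countable structure of their kind. We write $\RM$ for Morley rank, always computed in a monster model. See \cite{TZ,Si} for the next fact.

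\begin{fact}\label{f:text}
\begin{enumerate}
\item In a stable theory there are only countably many $\varphi$-types over a countable set, for each $\varphi$.
\item In an $\mathrm{NIP}$ theory, for each $\varphi$ there is $N$ such that the truth value of $\varphi(a_i;b)$ changes at most $N$ times along any indiscernible sequence $(a_i)$, for any $b$.
\item $\RM(Y\cup Z)=\max(\RM(Y),\RM(Z))$.
\item (Used only for Theorem~D.) A theory is totally transcendental iff its Morley rank is an ordinal. This ordinal is countable if the theory is. Sets of ordinal rank have finite Morley degree.
\end{enumerate}
\end{fact}

\section{Basic facts about traces}\label{s:basic}
Say that a family $\mathcal R$ of relations {\bf generates} $\X$ if every zero-definable set of $\X$ is quantifier-free definable in $(X;\mathcal R)$.

Any family $\mathcal G$ of subsets of $X$ generates $(X;\mathcal G)$. Indeed, a formula mentions finitely many members of $\mathcal G$. Two tuples that agree on these predicates and on equalities are conjugate by a permutation preserving the predicates.

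\begin{lemma}\label{l:gen}
Suppose that $f\colon X\to\M^n$ traces each member of a family generating $\X$. Then $T$ trace defines $\X$. If $f$ is injective then $f$ is itself a trace definition.
\end{lemma}

\begin{proof}
An injection traces equality. Traced relations are closed under boolean combinations and substitution of variables or parameters. This gives the second claim. For the first, append an injection $X\to\M$ to $f$.
\end{proof}

Note that $f$ is injective whenever the subsets it traces separate points.

\begin{lemma}\label{l:cpt}
Fix $n$, relations $(R_i)_{i\in I}$ on $X$, and formulas $(\varphi_i)_{i\in I}$. Suppose that for all finite $X_0\subseteq X$ and $I_0\subseteq I$, some map $X_0\to\M^n$ traces the restriction of $R_i$ via $\varphi_i$ for each $i\in I_0$. Then some $f\colon X\to\M^n$ traces every $R_i$ via $\varphi_i$.
\end{lemma}

\begin{proof}
Apply compactness, with a variable for each $f(u)$ and for each parameter tuple.
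\end{proof}

In the other direction, if $f$ traces $|T|^+$ relations then it traces infinitely many of them via the same formula. We refer to this as {\bf pigeonhole}.

\section{Stability and $k$-NIP}
The two propositions of this section give Theorem~A and items (1), (3), (9) of Theorem~C.

\begin{proposition}\label{p:stable}
The following are equivalent.
\begin{enumerate}
\item $T$ is unstable.
\item $T$ trace defines $(X;\mathcal G)$ for every tree $\mathcal G$.
\item $T$ trace defines $(X;\mathcal G)$ for every chain $\mathcal G$.
\item $T$ trace defines $(\Q;<)$.
\item $T$ trace defines some infinite linear order.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\varphi$ witnesses (1). Given a tree of subsets of a finite set $F$, we can order $F$ so that every member is an interval. Indeed, the maximal members other than $F$ are disjoint, so we order each by induction and list them one after another, followed by the remaining points. Intervals of a finite order are traced via $\varphi(x;y)\wedge\neg\varphi(x;y')$. So Lemmas~\ref{l:cpt} and~\ref{l:gen} give (2), which contains (3).

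Suppose (3), and let $f$ trace the initial segments of $|T|^+$. By pigeonhole there are $\xi_0<\xi_1<\cdots$ such that all $[0,\xi_j)$ are traced via one formula. Then $j\mapsto f(\xi_j)$ witnesses (1).

Given (1), Lemma~\ref{l:cpt} provides $(a_q,b_q)_{q\in\Q}$ such that $\varphi(a_q;b_r)$ holds iff $q<r$. So $q\mapsto(a_q,b_q)$ traces $<$, which gives (4), and hence (5). Finally, a map tracing an infinite linear order traces the initial segments of arbitrarily long finite chains via one formula. Thus (5) implies (1) by Lemma~\ref{l:cpt}.
\end{proof}

\begin{proposition}\label{p:kip}
The following are equivalent for $k\ge1$.
\begin{enumerate}
\item $T$ has $k$-$\mathrm{IP}$.
\item $T$ trace defines every $k$-ary structure.
\item $T$ trace defines the generic $(k+1)$-ary relation.
\item $T$ trace defines the generic $(k+1)$-hypergraph.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\varphi$ witnesses (1), and let $X$ be any set. By Lemma~\ref{l:cpt} some $f\colon X\to\M^n$ traces every subset of $X^k$ via $\varphi$. It then traces all relations of arity at most $k$, which gives (2). Given $R\subseteq X^{k+1}$, let $g(v)$ be a parameter with which $f$ traces $\{u\in X^k:R(u,v)\}$. Then $(f,g)$ traces $R$, which gives (3) and (4).

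Suppose (3) or (4), and fix $m$. The generic structure contains distinct elements $v^i_j$ for $1\le i\le k$, $j<m$, and $w_S$ for $S\subseteq m^k$, such that $R(v^1_{j_1},\dots,v^k_{j_k},w_S)$ holds iff $(j_1,\dots,j_k)\in S$. So the formula via which $R$ is traced has $k$-IP.

Suppose (2). By compactness there is a structure with $|T|^+$ relations of arity $k$, any finitely many of which satisfy the extension axioms of the generic structure in their language. It eliminates quantifiers, so it is $k$-ary and has a trace definition. By pigeonhole, infinitely many of its relations are traced via one formula $\varphi$. Given $m$, choose $2^{m^k}$ of these. By genericity their restrictions to some $m$-element set $F$ run through all subsets of $F^k$. Hence $\varphi$ witnesses (1).
\end{proof}

\section{Total transcendence, superstability, and Morley rank}
We prove items (2), (4), (5) of Theorem~C, in that order.

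\begin{proposition}\label{p:tt}
The following are equivalent.
\begin{enumerate}
\item $T$ is not totally transcendental.
\item $T$ trace defines every unary structure in a countable language.
\item $T$ trace defines $\mathscr C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(Y_\sigma)$ witness (1), and let $P_0,P_1,\dots$ list the zero-definable subsets of a structure as in (2). These generate the structure. For each element $u$ let $s\in2^\omega$ be the characteristic function of $\{i:u\in P_i\}$, and choose $f(u)\in\bigcap_mY_{s\res m}$. Then $P_i$ is the preimage of $\bigcup_{\sigma\in2^i}Y_{\sigma1}$. This proves (2), which contains (3).

Given (3), choose a definable $Z_i$ with preimage $\{s:s(i)=1\}$. Let $Y_\sigma$ be the intersection, over $i<|\sigma|$, of $Z_i$ or its complement according as $\sigma(i)$ is $1$ or $0$. These sets are nonempty, so they witness (1).
\end{proof}

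For $\sigma\in{}^{<\omega}\kappa$, the {\bf cone} at $\sigma$ is the set of $s\in{}^\omega\kappa$ extending $\sigma$.

\begin{proposition}\label{p:ss}
$T$ is not superstable iff it trace defines $(X;\mathcal G)$ for every well-founded tree $\mathcal G$ of height $\le\omega$.
\end{proposition}

\begin{proof}
The cones of ${}^\omega\lambda$ form such a tree. A map tracing them uses at most $\lambda$ parameters and gives $\lambda^{\aleph_0}$ types over these parameters. As $\lambda^{\aleph_0}>\lambda$ whenever $\lambda$ has cofinality $\omega$, the right side implies the left.

Suppose that $T$ is not superstable. By Proposition~\ref{p:stable} we may assume that $T$ is stable. Fix $(X;\mathcal G)$, put $\kappa=|T|+|\mathcal G|$, and label the members of $\mathcal G$ by distinct nonzero elements of $\kappa$. Send $u\in X$ to the sequence of labels of the members containing $u$, largest set first, padded with zeros if it is finite. Every nonempty member is then the preimage of a cone. So it suffices to trace the cones of ${}^\omega\kappa$.

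Choose $\lambda\ge2^{2^\kappa}$, $n$, and $A$ with $|A|\le\lambda<|S_n(A)|$. Delete from $S_n(A)$ all clopen sets with at most $\lambda$ points. There are at most $\lambda$ of these. So what remains is a nonempty compact space $P$, in which every nonempty clopen set has more than $\lambda$ points.

We claim that each nonempty clopen $U\subseteq P$ has $\kappa$ disjoint nonempty clopen subsets. Let $B_\varphi$ be the algebra of subsets of $U$ generated by the instances of $\varphi$ over $A$. It is atomic. Otherwise we could split a member with no atom below it repeatedly by instances of $\varphi$, obtaining $2^{\aleph_0}$ $\varphi$-types over a countable set, contrary to Fact~\ref{f:text}(1). If the claim fails then each $B_\varphi$ has fewer than $\kappa$ atoms, hence at most $2^\kappa$ members. Every clopen subset of $U$ lies in some $B_\varphi$. So $U$ has at most $2^\kappa$ clopen subsets and at most $2^{2^\kappa}\le\lambda$ points, a contradiction.

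Put $U_\varnothing=P$, and recursively choose disjoint nonempty clopen $U_{\sigma i}\subseteq U_\sigma$ for $i<\kappa$. For $s\in{}^\omega\kappa$ let $f(s)$ realize a type in $\bigcap_mU_{s\res m}$. Any formula over $A$ that defines $U_\sigma$ within $P$ pulls back under $f$ to the cone at $\sigma$.
\end{proof}

\begin{lemma}\label{l:split}
If $\RM(Y)\ge\alpha$ and $\beta_0,\beta_1,\dots<\alpha$, then $Y$ has disjoint definable subsets $Y_0,Y_1,\dots$ with $\RM(Y_i)\ge\beta_i$.
\end{lemma}

\begin{proof}
Partition $Y$ into two definable sets of rank $\ge\beta_0$. One of them has rank $\ge\alpha$. Let $Y_0$ be the other, and repeat in $Y\setminus Y_0$.
\end{proof}

\begin{proposition}\label{p:rm}
Let $\alpha$ be countable and $Y\subseteq\M^n$ be definable. Then $\RM(Y)\ge\alpha$ iff there is a trace definition of $\X_\alpha$ with image in $Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:gen}, a trace definition of $\X_\alpha$ is just a map tracing each $[0,\xi]$. We use induction on $\alpha$. For $\alpha=0$ both sides say that $Y\ne\varnothing$. For $\alpha>0$ choose $\beta_0\le\beta_1\le\dots<\alpha$ such that every $\beta<\alpha$ is at most some $\beta_i$. Then $\omega^\alpha$ is the union of consecutive intervals $J_i$ of order types $\omega^{\beta_i}$.

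Suppose that $\RM(Y)\ge\alpha$. Take $Y_i$ from Lemma~\ref{l:split} and $f_i\colon J_i\to Y_i$ by induction, and let $f=\bigcup_if_i$. For $\xi\in J_i$ choose a definable $Z\subseteq Y_i$ with $f_i^{-1}(Z)=[0,\xi]\cap J_i$. Then $[0,\xi]=f^{-1}(Y_0\cup\dots\cup Y_{i-1}\cup Z)$.

Conversely, let $f$ be a trace definition into $Y$. Each $J_i$ is definable in $\X_\alpha$, so $J_i=f^{-1}(Z_i)$ for a definable $Z_i\subseteq Y$. The sets $Z_i\setminus\bigcup_{j<i}Z_j$ are disjoint. The $i$th contains $f(J_i)$, so has rank $\ge\beta_i$ by induction. Hence $\RM(Y)>\beta$ for all $\beta<\alpha$.
\end{proof}

\subsection{Countable unary theories}
Here we deduce Theorem~D. Nothing in this subsection is used for Theorem~C.

First note that if $T$ trace defines $\X$ then it trace defines every $\X'\equiv\X$. This follows from Lemma~\ref{l:cpt}, since any finite configuration of zero-definable relations in $\X'$ also occurs in $\X$. By composing maps, $T$ then trace defines everything that $\Th(\X)$ does.

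\begin{lemma}\label{l:count}
Let $\X$ be a unary structure in a countable language, and let $Y\subseteq\M^n$ be definable with $\RM(\X)<\RM(Y)$. Then $T$ trace defines $\X$.
\end{lemma}

\begin{proof}
All subsets of $X$ named in this proof are zero-definable. Call a nonempty set $U$ primitive if it is not the union of two disjoint such sets of rank $\RM(U)$. By finiteness of Morley degree, every set is a finite disjoint union of primitive sets.

We show by induction on $\beta=\RM(U)$ that if $U$ is primitive and $\RM(Z)\ge\beta$, then some $f\colon U\to Z$ traces all subsets of $U$. Call a subset of $U$ small if it has rank $<\beta$. Each subset is small or has small complement in $U$. Since there are countably many small sets, there is a finite or infinite sequence $V_1,V_2,\dots$ of disjoint small primitive sets such that each small set is covered by finitely many $V_i$. Lemma~\ref{l:split} gives disjoint nonempty definable $Z_0,Z_1,\dots\subseteq Z$ with $\RM(Z_i)\ge\RM(V_i)$ for $i\ge1$. (If $\beta=0$ there are no $V_i$, and we take $Z_0=Z$.) Map $V_i$ into $Z_i$ by induction, and the rest of $U$ into $Z_0$. This map traces each small set, and so each complement.

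Now partition $X$ into finitely many primitive sets, and map them in this way into disjoint subsets of $Y$ of rank $\ge\RM(\X)$. Apply Lemma~\ref{l:gen}.
\end{proof}

\begin{lemma}\label{l:upper}
In $\Th(\X_\alpha)$, a product $J$ of intervals $J_1,\dots,J_n\subseteq\omega^\alpha$ of order types $\omega^{\beta_1},\dots,\omega^{\beta_n}$ has Morley rank at most the natural sum $\beta=\beta_1\oplus\dots\oplus\beta_n$.
\end{lemma}

\begin{proof}
We identify these intervals with the sets their formulas define in a monster model, and use induction on $\beta$. Factors with $\beta_i=0$ are points, so we may assume that $n\ge1$ and all $\beta_i>0$. Consider the subsets of $J$ given by $x_i=x_j$ with $i\ne j$, by $x_i=c$, or by $x_i\in K$ with $K$ a proper initial segment of the ordinal interval $J_i$. Sets of the first two kinds inject definably into the product with $J_i$ omitted. By Cantor normal form, a set of the third kind is a finite union of products in which $\beta_i$ is lowered. So all of them have rank $<\beta$. By quantifier elimination, finitely many of them cover any given definable subset of $J$ or its complement in $J$. Thus $J$ has no two disjoint definable subsets of rank $\ge\beta$.
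\end{proof}

\begin{proof}[Proof of Theorem~D]
Case (1) follows from Proposition~\ref{p:tt}, applied to both $T$ and $\Th(\X)$.

In case (2), $\Th(\X)$ trace defines $\X_{\omega^\lambda}$ by Proposition~\ref{p:rm}. So if $T$ trace defines $\X$ then $\RM(\M^n)\ge\omega^\lambda$ for some $n$. Conversely, suppose that $\RM(\M^n)\ge\omega^\lambda$. Induction on $\RM(Z)$ shows that $\RM(Y\times Z)\ge\RM(Y)+\RM(Z)$ for nonempty $Y,Z$. Hence $\RM(\M^{nm})\ge\omega^\lambda m>\rho$ for large $m$, and Lemma~\ref{l:count} applies. Thus $\X$ and $\X_{\omega^\lambda}$ are trace defined by the same theories, so they are trace equivalent.

Propositions~\ref{p:tt} and~\ref{p:rm} show that the chain is increasing. It is strictly increasing because, by Lemma~\ref{l:upper}, every definable set in $\Th(\X_{\omega^\lambda})$ has rank $<\omega^{\lambda+1}$.
\end{proof}

\section{Dp-rank and op-dimension}
Item (6) of Theorem~C is the case $n=1$ of the next proposition. Item (7) is the case $\kappa=\omega$, with $n$ allowed to vary.

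\begin{proposition}
The following are equivalent for $\kappa,n\ge1$.
\begin{enumerate}
\item There is an ict-pattern of depth $\kappa$ in $\M^n$.
\item For every $\eta$ there is a trace definition $\mathscr B^\eta_\kappa\to\M^n$.
\item There is such a trace definition for $\eta=|T|^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ and $(\varphi_i)$ witness (1). Fix finitely many elements $u$ of $\mathscr B^\eta_\kappa$ and finitely many pairs $(i,j)$. For each $i<\kappa$ choose $h_i\colon\eta\to\omega$ injective on the finitely many values $u(i)$ and $j$ that occur. On the chosen elements, $u\mapsto f((h_i(u(i)))_{i<\kappa})$ traces each chosen set $\{u:u(i)=j\}$ via $\varphi_i$. The predicates separate points, so Lemmas~\ref{l:cpt} and~\ref{l:gen} give (2), which contains (3).

Given (3), pigeonhole yields for each $i$ a countably infinite $J_i\subseteq\eta$ such that the sets $\{u:u(i)=j\}$ with $j\in J_i$ are traced via one formula. The restriction to $\prod_iJ_i$ is an ict-pattern.
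\end{proof}

\begin{proposition}\label{p:op}
The following are equivalent for $d\ge1$.
\begin{enumerate}
\item $T$ has op-dimension $\ge d$.
\item $\mathscr I_\times$ trace embeds into $\M$ for all $I_1,\dots,I_d$.
\item $\mathscr I_\times$ trace embeds into $\M$ for $I_1=\dots=I_d=|T|^+$.
\end{enumerate}
They all hold if the generic $d$-order trace embeds into $\M$.
\end{proposition}

\begin{proof}
Let $(\varphi_i)$ witness (1). Finite linear orders embed into $\omega$. So Lemma~\ref{l:cpt} gives a map $\prod_iI_i\to\M$ that traces $\{u:u_i\in S\}$ via $\varphi_i$ for each $i$ and each initial segment $S$ of $I_i$. These sets separate points, and products of intervals are boolean combinations of them. This gives (2), and hence (3).

Given (3), pigeonhole yields $J_i\subseteq|T|^+$ of order type $\omega$ such that the sets $\{u:u_i<j\}$ with $j\in J_i$ are traced via one formula. The restriction to $\prod_iJ_i$ is an IRD-pattern.

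For the last claim, let $<_i$ be a lexicographic order on $d$-tuples of natural numbers that compares coordinate $i$ first. The resulting $d$-order embeds into the generic one. The set $\{u:u_i<j\}$ consists of the $<_i$-predecessors of the tuple with $j$ in place $i$ and zeros elsewhere. So a map tracing all $<_i$ restricts to an IRD-pattern.
\end{proof}

\subsection{The generic $d$-order}\label{s:generic}
The last claim of Proposition~\ref{p:op} has no converse in general. The edge formula of the random graph gives an IRD-pattern of depth $1$. But any infinite set of vertices contains distinct $a,a'$ with the same type over a given finite set $A$, and then $\tp(a,a'/A)=\tp(a',a/A)$ by quantifier elimination. So $(\Q;<)$ does not trace embed into any model of this theory.

\medskip
Suppose from now on that $T$ is NIP and has an IRD-pattern $g$ of depth $d$, with formulas $\varphi_i$. We complete the proof of Theorem~C by trace embedding the generic $d$-order.

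\begin{lemma}\label{l:grid}
There is $f\colon\R^d\to\M$ that traces each $\{q:q_i<s\}$ via $\varphi_i$, and such that $\tp(f(q^1),\dots,f(q^m))$ depends only on the order types of the $d$ tuples $(q^1_i,\dots,q^m_i)$.
\end{lemma}

\begin{proof}
Fix finitely many formulas $\theta$. Regard $\theta(g(q^1),\dots,g(q^m))$ as a relation on the $dm$ natural numbers $q^j_i$. By Ramsey's theorem there is an infinite $H\subseteq\omega$ on which these relations depend only on order type. Choose arbitrarily large finite subsets $S_1<\dots<S_d$ of $H$. The restriction of $g$ to $\prod_iS_i$ has the first property, and has the second for the given formulas. Apply compactness.
\end{proof}

Fix such an $f$. A {\bf box} is a product $B=\prod_iB_i$ of nonempty bounded open intervals. A point $q$ {\bf avoids} $B$ if $q_i\notin B_i$ for every $i$. Let $C_B$ be the image under $f$ of the points avoiding $B$. When $q,r$ differ in every coordinate, the {\bf direction} of $(q,r)$ is the tuple $\epsilon\in\{+,-\}^d$ of signs of the $r_i-q_i$. If $q,r\in B$ then $\tp(f(q),f(r)/C_B)$ depends only on $\epsilon$, and we call it $p^B_\epsilon$.

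\begin{lemma}\label{l:dir}
If $\epsilon\ne\epsilon'$ then $p^B_\epsilon\ne p^B_{\epsilon'}$.
\end{lemma}

The idea is that otherwise we could move a parameter by an automorphism so as to reverse its truth values on a pair of points inside a box, without changing them on points avoiding the box. Repeating this produces too many alternations.

\begin{proof}
Suppose that $p^B_\epsilon=p^B_{\epsilon'}$ for one box. By Lemma~\ref{l:grid} this holds for every box, since any two boxes differ by a map that is increasing in each coordinate. After permuting coordinates and possibly exchanging $\epsilon,\epsilon'$, we have $\epsilon_1=+$ and $\epsilon'_1=-$. After reversing some of the other coordinates, $\epsilon=(+,\dots,+)$.

For a parameter $b$, let $\chi_b(q)\in\{0,1\}$ be the truth value of $\varphi_1(f(q);b)$. Call a sequence of points monotone if each coordinate is strictly monotone or constant along it. Infinite monotone sequences are sent by $f$ to indiscernible sequences, and finite ones extend to infinite ones. So by Fact~\ref{f:text}(2) there is $N$ such that no $\chi_b$ changes value more than $N$ times along a monotone sequence.

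Write $\langle s,t\rangle=(s,t,\dots,t)\in\R^d$. Then $\chi_b\langle s,t\rangle$ has an eventual value $c_b(s)$ as $t\to\infty$. The function $c_b$ changes value at most $N$ times, as we see by evaluating at finitely many $s$ and one large $t$. Hence every open interval has an open subinterval on which $c_b$ is constant.

Consider the data of a parameter $b$, finite sequences $L,R$ of points, and nonempty open intervals $U<W$, such that:
\begin{enumerate}
\item[(a)] $L$ strictly increases in every coordinate, and $\chi_b$ reads $1,0,\dots,1,0$ along $L$;
\item[(b)] $R$ strictly decreases in the first coordinate and strictly increases in the others, and $\chi_b$ reads $0,1,\dots,0,1$ along $R$;
\item[(c)] the first coordinates of $L$ lie below $U$, and those of $R$ lie above $W$;
\item[(d)] $c_b=1$ on $U$, and $c_b=0$ on $W$.
\end{enumerate}
Such data exist: take $L,R$ empty, $U=(-1,0)$, $W=(0,1)$, and $b$ cutting out $\{q:q_1<0\}$. Both sequences have length at most $N+1$, so we may choose the data with $|L|+|R|$ maximal.

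Pick $u<u'$ in $U$ and $w'<w$ in $W$. Pick $t$ above all coordinates occurring in $L,R$, and so large that $\chi_b\langle s,t'\rangle=c_b(s)$ for $s\in\{u,u',w',w\}$ and $t'\ge t$. Let
\[
B=(u,w)\times(t,t+3)^{d-1},\qquad q=\langle u',t+1\rangle,\qquad r=\langle w',t+2\rangle.
\]
Then $(q,r)$ has direction $\epsilon$, with $\chi_b(q)=1$ and $\chi_b(r)=0$. Choose $q',r'\in B$ with $(q',r')$ of direction $\epsilon'$, so that $r'_1<q'_1$. By our assumption, some automorphism fixes $C_B$ pointwise and sends $(f(q),f(r))$ to $(f(q'),f(r'))$. Let $b'$ be the image of $b$.

Now $\chi_{b'}(q')=1$ and $\chi_{b'}(r')=0$, and $\chi_{b'}$ agrees with $\chi_b$ on all points avoiding $B$. These include the terms of $L$ and $R$, and the points $\langle u,t\rangle$ and $\langle w,t\rangle$. They also include $\langle s,t'\rangle$ for $s\notin(u,w)$ and large $t'$, so $c_{b'}=c_b$ outside $(u,w)$. Choose an open interval $V\subseteq(r'_1,q'_1)$ on which $c_{b'}$ is constant.
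\begin{itemize}
\item If $c_{b'}=1$ on $V$, append $\langle u,t\rangle,r'$ to $L$, and replace $(U,W)$ by $(V,\,W\cap(w,\infty))$.
\item If $c_{b'}=0$ on $V$, append $\langle w,t\rangle,q'$ to $R$, and replace $(U,W)$ by $(U\cap(-\infty,u),\,V)$.
\end{itemize}
In either case (a)--(d) hold with $b'$ in place of $b$, contradicting maximality.
\end{proof}

\begin{proposition}
If $T$ is $\mathrm{NIP}$ and has op-dimension $\ge d$, then the generic $d$-order trace embeds into $\M$.
\end{proposition}

\begin{proof}
Let $B=(0,1)^d$. The $2^d$ types $p^B_\epsilon$ are distinct by Lemma~\ref{l:dir}. So for each $i$ there is a formula $\psi_i(x,x')$ over $C_B$ that lies in $p^B_\epsilon$ exactly when $\epsilon_i=+$. Let $(O;<_1,\dots,<_d)$ be the generic $d$-order. Embed each $(O;<_i)$ into $(0,1)$, and let $e\colon O\to B$ have these embeddings as coordinates. The map $f\circ e$ is injective, because the sets $\{q:q_i<s\}$ separate points. The preimage of $x\ne x'\wedge\psi_i(x,x')$ under it is $<_i$. Apply Lemma~\ref{l:gen}.
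\end{proof}

\section{Trace maximality}
It remains to prove Theorem~B.

\begin{proposition}\label{p:max}
$T$ is trace maximal iff there is an infinite $A\subseteq\M^n$, for some $n$, such that the inclusion traces all subsets of all $A^k$.
\end{proposition}

\begin{proof}
If $T$ is trace maximal, take the image of $\omega$ equipped with all its relations. Conversely, we may assume that $A$ is countable. List the finite subsets of $A^k$ as $(F_c)_{c\in A}$. The relation $\{(u,c):u\in F_c\}$ is traced, so all finite subsets of $A^k$ are traced via one formula $\varphi_k$. By Lemma~\ref{l:cpt}, every set $X$ has a map to $\M^n$ tracing all subsets of all $X^k$.
\end{proof}

We use the following field theory; see \cite{FJ,P}. Pseudofinite fields are pseudo algebraically closed (PAC), and hence pseudo real closed (PRC). Being PRC is elementary. If $K$ is PRC then every finite extension of $K(\sqrt{-1})$ is PAC. An absolutely irreducible variety over a PAC field has a Zariski dense set of rational points.

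\begin{proposition}
A $\mathrm{PRC}$ field $K$ that is neither real closed nor separably closed is trace maximal.
\end{proposition}

\begin{proof}
We may assume that $K$ is $\aleph_1$-saturated. By the Artin--Schreier theorem, $K(\sqrt{-1})$ has a nontrivial finite Galois extension. Pass to the fixed field of a subgroup of prime order $p$, and adjoin the $p$th roots of unity. We get a PAC field $F$, finite over $K$, that has a cyclic extension of degree $p$. So there is $e\in F$ that is not a $p$th power if $p\ne\operatorname{char}F$, and is not of the form $x^p-x$ if $p=\operatorname{char}F$. Let $\theta(c;z)$ be $\exists x\,(x^p=z+c)$ in the first case and $\exists x\,(x^p-x=cz)$ in the second.

Let $c_1,\dots,c_m\in F$ be linearly independent over the prime field. In the two cases respectively, consider the systems
\[
z+c_j=e_jx_j^p\quad(e_j\in\{1,e\}),\qquad\qquad c_jz=x_j^p-x_j+e_j\quad(e_j\in\{0,e\}).
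\]
In $F^{\mathrm{alg}}(z)$ the functions $(z+c_j)/e_j$ have distinct simple zeros, so they are independent modulo $p$th powers. Every nontrivial $\mathbb F_p$-combination of the $c_jz-e_j$ has a simple pole, so it is not of the form $h^p-h$. By Kummer or Artin--Schreier theory, the relevant system defines an absolutely irreducible curve. It has an $F$-point with all $z+c_j\ne0$, and there $\theta(c_j;z)$ holds iff $e_j\ne e$. Thus instances of $\theta$ cut out every subset of $\{c_1,\dots,c_m\}$.

Let $A\subseteq F$ be countably infinite and algebraically independent. Distinct tuples $(a_1,\dots,a_k)\in A^k$ give distinct, hence linearly independent, monomials $\prod_ia_i^{2^i}$. By saturation, every subset of $A^k$ is cut out by an instance of $\theta(\prod_ix_i^{2^i};z)$. As $F$ is definable in $K$, Proposition~\ref{p:max} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CPT} A.~Chernikov, D.~Palac\'in, and K.~Takeuchi. On $n$-dependence. \emph{Notre Dame J. Form. Log.} 60, 2019.
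\bibitem{D} J.-L. Duret. Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance. In Lecture Notes in Math. 834. Springer, 1980.
\bibitem{FJ} M.~Fried and M.~Jarden. \emph{Field arithmetic}. Springer, third edition, 2008.
\bibitem{GH} V.~Guingona and C.~D. Hill. On a common generalization of Shelah's 2-rank, dp-rank, and o-minimal dimension. \emph{Ann. Pure Appl. Logic} 166, 2015.
\bibitem{GHS} V.~Guingona, C.~D. Hill, and L.~Scow. Characterizing model-theoretic dividing lines via collapse of generalized indiscernibles. \emph{Ann. Pure Appl. Logic} 168, 2017.
\bibitem{GP} V.~Guingona and M.~Parnes. Ranks based on strong amalgamation Fra\"iss\'e classes. arXiv:2007.02922.
\bibitem{H} N.~Hempel. On $n$-dependent groups and fields. \emph{Math. Log. Q.} 62, 2016.
\bibitem{LS} M.~C. Laskowski and S.~Shelah. A trichotomy of countable, stable, unsuperstable theories. arXiv:0711.3043.
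\bibitem{MS} S.~Mazurkiewicz and W.~Sierpi\'nski. Contribution \`a la topologie des ensembles d\'enombrables. \emph{Fund. Math.} 1, 1920.
\bibitem{P} A.~Prestel. Pseudo real closed fields. In Lecture Notes in Math. 872. Springer, 1981.
\bibitem{Sh} S.~Shelah. \emph{Classification theory}. North-Holland, second edition, 1990.
\bibitem{Sh2} S.~Shelah. Strongly dependent theories. \emph{Israel J. Math.} 204, 2014.
\bibitem{Si} P.~Simon. \emph{A guide to NIP theories}. Cambridge University Press, 2015.
\bibitem{Si2} P.~Simon. Linear orders in NIP structures. arXiv:1807.07949.
\bibitem{TZ} K.~Tent and M.~Ziegler. \emph{A course in model theory}. Cambridge University Press, 2012.
\bibitem{W} E.~Walsberg. Trace definability I: preservation and characterizations. arXiv:2504.05566.
\end{thebibliography}
\end{document}
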